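\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremext}{Theorem}
\renewcommand{\thetheoremext}{\Alph{theoremext}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\END}{\hfill$\vartriangleleft$}

\begin{document}

\begin{center}
{\LARGE Counting the components of sets of planar realizations by means of stresses}
\\[5mm]
{\large Claude. Autonomous unpublished manuscript}
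\end{center}

\begin{abstract}
The realizations of a sparse graph in the complex plane with prescribed general edge lengths form an algebraic set. Lubbes, Makhul, Schicho and Warren proved that its number of irreducible components is the product of the realization numbers of the maximal rigid subgraphs. We give a short proof of their theorem that needs neither induction on the graph nor a case analysis. Differentiating a stress shows that the maximal rigid subgraphs, viewed as bodies pinned together, are free of stress outside a set of codimension two. Euler's identity for homogeneous polynomials then yields the required irreducibility.

\textbf{MSC Class:} 52C25, 70B15, 14D06
\end{abstract}

\section{Introduction}
\label{sec:intro}

Figure~\ref{fig:intro} shows two triangles joined by two edges. Let us prescribe general squared lengths for the eight edges and look at all placements of the vertices in $\C^2$ that have these lengths.

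\begin{figure}[!ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill=black!70,inner sep=1.5pt},font=\scriptsize]
\node[v,label=below:$1$] (1) at (0,0) {};
\node[v,label=above:$2$] (2) at (0.3,1.5) {};
\node[v,label=above:$3$] (3) at (2.7,1.3) {};
\node[v,label=below:$4$] (4) at (3,0.1) {};
\node[v,label=left:$5$]  (5) at (-1.1,0.9) {};
\node[v,label=right:$6$] (6) at (4.1,1) {};
\draw[black!40,line width=1.5pt] (1)--(2)--(3)--(4)--(1) (1)--(5)--(2) (3)--(6)--(4);
\end{tikzpicture}
\caption{A graph whose maximal rigid subgraphs are two triangles and two edges.}
\label{fig:intro}
\end{figure}

Up to rotations and translations, each triangle has two possible shapes, which are mirror images. The placements therefore fall into $2\cdot 2$ disjoint closed sets, one for each choice of shapes. Any sparse graph gives such a partition, with the maximal rigid subgraphs in the role of the triangles. The main theorem of Lubbes, Makhul, Schicho and Warren~\cite{LMSW}, which is Theorem~\ref{thm:main} below, amounts to saying that every part is nonempty and irreducible.

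We derive this from two facts. First, if the maximal rigid subgraphs are regarded as bodies that are pinned together at their common vertices, then the placements at which this structure carries a stress have codimension at least two. These placements give the critical points of a certain homogeneous map. Second, a homogeneous map of this kind with so few critical points has irreducible general fibers.

\subsection*{State of the art}

Minimally rigid graphs in the plane were characterized by Pollaczek-Geiringer~\cite{PG} and Laman~\cite{Laman}, and their numbers of realizations are studied in \cite{JO,CGGKLS,DGSTW}. The component count for flexible graphs is due to~\cite{LMSW}, and is used in~\cite{STW} to study the genus of configuration curves. A related irreducibility problem, for lines in 3-space with prescribed incidences, is solved in~\cite{HMPS}.

The only earlier proof of Theorem~\ref{thm:main} known to us is the one in~\cite{LMSW}. It introduces a ``subgraph map'' and shows that the fiber product of this map with itself is irreducible. This is done by induction along Henneberg moves, and the induction step rests on five cases and an eight-part lemma about fibers. We keep the subgraph map and the idea of reducing the theorem to the irreducibility of its general fiber. The fiber product and the induction are not needed.

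Our two steps also have predecessors. Differentiating a stress and pairing it with an infinitesimal motion is a familiar device from second-order rigidity~\cite{CW}, and the hypersurfaces of stressed placements were studied by White and Whiteley~\cite{WW}. The irreducibility criterion is a variant of a theorem of Panyushev, Premet and Yakimova \cite[Theorem~1.1]{PPY}, who were inspired by Skryabin~\cite{Sk}, and the descent on the degree in its proof is theirs. We prove the variant in full, because we need invertible variables of degree zero. What this article adds is the codimension bound of Proposition~\ref{prp:codim} and the observation that this bound implies the theorem.

\subsection*{Overview}

In \S\ref{sec:main} we state the results, together with the two classical theorems that we quote. The codimension bound is proved in \S\ref{sec:stress}. In \S\ref{sec:irr} we prove the irreducibility criterion and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

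\section{Statement of the results}
\label{sec:main}

\subsection*{Terminology and quoted theorems}

We use the terminology of~\cite{LMSW}. A property holds for a \emph{general} point of an irreducible variety if it holds on a nonempty Zariski open subset.

For $x,y\in\C^2$ let $\langle x,y\rangle:=x_1y_1+x_2y_2$ and $x^\perp:=(-x_2,x_1)$. We also write $\langle\cdot,\cdot\rangle$ for the standard bilinear form on a product of copies of~$\C^2$. The group $T$ of \emph{transformations} consists of the maps
\[
x\mapsto \alpha\,x+\beta\,x^\perp+b
\qquad\text{with}\qquad
\alpha,\beta\in\C,\quad \alpha^2+\beta^2=1,\quad b\in\C^2.
\]

Let $G=(V,E)$ be a finite simple graph. Its \emph{realizations} are the elements of $\C^{2V}:=(\C^2)^V$, on which $T$ acts by composition. Its \emph{edge map} is
\[
\cE_G\colon\C^{2V}\to\C^E,\qquad
r\mapsto\bigl(\langle r_u-r_v,\,r_u-r_v\rangle\bigr)_{\{u,v\}\in E}.
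\]
For $\lambda\in\C^E$, the number of irreducible components of $\cE_G^{-1}(\lambda)$ is denoted by $c(G,\lambda)$.

The graph $G$ is \emph{sparse} if $|E'|\le 2|V'|-3$ for every subgraph $(V',E')$ with $|V'|\ge2$. It is \emph{tight} if moreover $|E|=2|V|-3$ or $|V|=1$. A subgraph is \emph{max-tight} if it is maximal among the tight subgraphs. A \emph{max-tight decomposition} of $G$ is a set of pairwise edge-disjoint max-tight subgraphs $G_i=(V_i,E_i)$, $i\in I$, whose union is~$G$.

The first quoted theorem defines the \emph{number of realizations} $c(G)$ of a tight graph, and is thus already needed to state the main result.

\begin{theoremext}[Pollaczek-Geiringer, Laman \cite{PG,Laman}; see also \cite{JO}]
\label{thm:laman}
For every tight graph $G$ there is an integer $c(G)>0$ such that $\cE_G^{-1}(\lambda)$ consists of exactly $c(G)$ orbits of $T$ for general $\lambda\in\C^E$.
\end{theoremext}

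The second is the field-theoretic form of Bertini's irreducibility theorem.

\begin{theoremext}[{\cite[4.5.9 and 9.7.7]{EGA}}]
\label{thm:bertini}
Let $X$ be an irreducible complex variety and $\varphi\colon X\to\C^m$ a dominant morphism. If the field $\C(\varphi_1,\dots,\varphi_m)$ is algebraically closed in $\C(X)$, then the general fiber of $\varphi$ is nonempty and irreducible.
\end{theoremext}

\subsection*{The product formula}

The following are Theorem~1 and Corollary~1 of~\cite{LMSW}.

\begin{theorem}
\label{thm:main}
Every sparse graph $G=(V,E)$ has a unique max-tight decomposition $\{G_i\}_{i\in I}$, and for general $\lambda\in\C^E$ we have
\[
c(G,\lambda)=\prod_{i\in I}c(G_i).
\]
\end{theorem}

\begin{corollary}
\label{cor:main}
In the situation of Theorem~\ref{thm:main}, the following conditions on $r,s\in\cE_G^{-1}(\lambda)$ are equivalent:
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=0pt]
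\item $r$ and $s$ lie in the same irreducible component of $\cE_G^{-1}(\lambda)$;
\item for each $i\in I$, the restrictions $r|_{V_i}$ and $s|_{V_i}$ lie in the same $T$-orbit;
\item for each $i\in I$, these restrictions lie in the same irreducible component of $\cE_{G_i}^{-1}(\lambda|_{E_i})$.
\end{enumerate}
\end{corollary}

\begin{example}
\label{exm:cycle}
If $G$ is a cycle of length $n\ge4$, then its max-tight subgraphs are its edges, so $c(G,\lambda)=1$ for general~$\lambda$. A cycle of length $3$ is itself tight, and there are two components.
\END
\end{example}

\section{Stresses occur only in codimension two}
\label{sec:stress}

In this section we identify the critical points of the subgraph map with stressed realizations and bound their dimension. The idea is that a hypersurface of stressed realizations would leave room for at most four independent infinitesimal motions, whereas counting edges gives at least five. We begin with the count, which is all the graph theory we need.

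\begin{lemma}
\label{lem:count}
Let $G$ be a sparse graph.
\begin{enumerate}[label=\textnormal{(\alph*)},itemsep=0pt]
\item The set $\{G_i\}_{i\in I}$ of all max-tight subgraphs is the unique max-tight decomposition of~$G$.
\item If $G$ has no isolated vertices, then $|E_i|=2|V_i|-3>0$ for all $i\in I$. Moreover, if $J\subset I$ has at least two elements and $V_J:=\bigcup_{i\in J}V_i$, then
\[
2|V_J|-\sum_{i\in J}\bigl(2|V_i|-3\bigr)\ge4.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If tight subgraphs $(V',E')$ and $(V'',E'')$ share an edge, then their union has at least
\[
(2|V'|-3)+(2|V''|-3)-(2|V'\cap V''|-3)=2|V'\cup V''|-3
\]
edges and is therefore tight. So different max-tight subgraphs are edge-disjoint. They cover $G$, since single vertices and single edges are tight. None can be omitted: each of them either has an edge, which lies in no other, or is a single vertex, which by maximality lies in no other.

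(b) Every vertex lies on an edge, so no $G_i$ is a single vertex. The union of the $G_i$ with $i\in J$ has $\sum_{i\in J}(2|V_i|-3)$ edges. It is sparse, and it is not tight because it properly contains a max-tight subgraph. Hence it has at most $2|V_J|-4$ edges.
\end{proof}

From now on, $G$ is a sparse graph with $E\ne\varnothing$ and without isolated vertices. We call its max-tight subgraphs \emph{bodies}. The \emph{subgraph map} of~\cite{LMSW} is
\[
\cS\colon\C^{2V}\times T^I\to Y:=\prod_{i\in I}\C^{2V_i},\qquad
(r,\bt)\mapsto(\bt_i\circ r|_{V_i})_{i\in I}.
\]
The group $T^I$ acts on $Y$ factor by factor, and
\begin{equation}
\label{eqn:equiv}
\cS(r,\bu\circ\bt)=\bu\cdot\cS(r,\bt)\qquad\text{for all }\bu\in T^I.
\end{equation}
In particular, the rank of the differential of $\cS$ at $(r,\bt)$ does not depend on~$\bt$.

The tangent vectors of $T$ at the identity are the vector fields $x\mapsto\mu\,x^\perp+b$ with $\mu\in\C$ and $b\in\C^2$. For $J\subset I$ and $r\in\C^{2V}$, consider the linear map
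\begin{align*}
L^J_r\colon\ \C^{2V_J}\times\C^J\times(\C^2)^J&\to\prod_{i\in J}\C^{2V_i},\\
(q,\mu,b)&\mapsto\bigl(q_v+\mu_i\,r_v^\perp+b_i\bigr)_{i\in J,\,v\in V_i}.
\end{align*}
Then $L^I_r$ is the differential of $\cS$ at $(r,\mathrm{id})$. The kernel of $L^J_r$ consists of the infinitesimal motions of the bodies in $J$ that respect the pins.

A \emph{$J$-stress} at $r$ is an element $F=(F_i)_{i\in J}$ of $\prod_{i\in J}\C^{2V_i}$ that is orthogonal to the image of $L^J_r$. Explicitly, the forces $F_{i,v}\in\C^2$ must be in equilibrium at each vertex and on each body:
\begin{align}
&\sum_{i\in J:\ v\in V_i}F_{i,v}=0 &&\text{for all }v\in V_J,\label{eqn:vertex}\\
&\sum_{v\in V_i}F_{i,v}=0\quad\text{and}\quad\sum_{v\in V_i}\langle F_{i,v},r_v^\perp\rangle=0 &&\text{for all }i\in J.\label{eqn:body}
\end{align}
Let $\Sigma_J\subset\C^{2V}$ be the set of realizations that have a nonzero $J$-stress. This is the Zariski closed set on which $L^J_r$ fails to be surjective. By \eqref{eqn:vertex} it is empty if $|J|\le1$. The set of points at which $\cS$ is not a submersion is $\Sigma_I\times T^I$.

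\begin{example}
Take the edges of a cycle of length $n$ as bodies. A stress then transmits a single force around the cycle, and every edge must be parallel to this force. So the stressed realizations are the collinear ones, and they have codimension $n-2$. This is at least two precisely when the edges are max-tight (compare Example~\ref{exm:cycle}).
\END
\end{example}

\begin{proposition}
\label{prp:codim}
The set $\Sigma_I$ has codimension at least two in $\C^{2V}$.
\end{proposition}

\begin{proof}
Suppose that $\Sigma_I$ contains an irreducible subvariety $Z$ of codimension at most one. Let $J\subset I$ be minimal with $Z\subset\Sigma_J$, so that $|J|\ge2$. As $Z$ is irreducible, it has a smooth point $r$ such that
\begin{itemize}[itemsep=0pt]
\item $r\notin\Sigma_K$ for all $K\subsetneq J$, and
\item the rank of $L^J_r$ is maximal among the points of~$Z$.
\end{itemize}
By the first property, a $J$-stress at $r$ that vanishes on one body vanishes on all of them. Fix a nonzero $J$-stress $F$ at $r$; then $F_i\ne0$ for all $i\in J$.

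Let $M:=\ker L^J_r$. Since $L^J_r$ is not surjective, Lemma~\ref{lem:count}(b) gives
\begin{equation}
\label{eqn:five}
\dim M\ \ge\ 2|V_J|+3|J|-\sum_{i\in J}2|V_i|+1\ \ge\ 5.
\end{equation}
Define a linear map $\psi\colon M\to\C^{2V}$ by
\[
\psi(q,\mu,b)_v:=\sum_{i\in J:\ v\in V_i}\mu_i\,F_{i,v}\qquad\text{for }v\in V.
\]

\textbf{Claim 1.} \emph{The image of $\psi$ has dimension at most one.}

Let $\dot r$ be a tangent vector of $Z$ at $r$, and let $r(\tau)$ be a holomorphic arc in $Z$ with $r(0)=r$ and $r'(0)=\dot r$. The rank of $L^J_{r(\tau)}$ is constant near $\tau=0$, so $F$ extends to a holomorphic family of $J$-stresses $F(\tau)$ at $r(\tau)$. For fixed $m=(q,\mu,b)\in M$, we differentiate the identity $\langle F(\tau),L^J_{r(\tau)}m\rangle=0$ at $\tau=0$. As $L^J_r m=0$, the term with $F'(0)$ drops out and we are left with
\[
0=\sum_{i\in J}\sum_{v\in V_i}\langle F_{i,v},\,\mu_i\,\dot r_v^\perp\rangle
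=\sum_{v\in V}\langle\psi(m)_v,\,\dot r_v^\perp\rangle.
\]
The vectors $(\dot r_v^\perp)_{v\in V}$ fill a subspace of codimension at most one in $\C^{2V}$, and the claim follows.

\textbf{Claim 2.} \emph{The kernel of $\psi$ has dimension at most three.}

Fix $j\in J$ and let $m=(q,\mu,b)\in\ker\psi$. The family $\bigl((\mu_i-\mu_j)F_i\bigr)_{i\in J}$ satisfies \eqref{eqn:body} because $F$ does, and it satisfies \eqref{eqn:vertex} because $F$ does and $\psi(m)=0$. It is thus a $J$-stress that vanishes on the body~$j$, so it is zero. Hence $\mu_i=\mu_j$ for all $i\in J$, and $L^J_rm=0$ becomes
\begin{equation}
\label{eqn:q}
q_v+\mu_j\,r_v^\perp=-b_i\qquad\text{for all }i\in J\text{ and }v\in V_i.
\end{equation}
Let $K:=\{i\in J:b_i=b_j\}$. By \eqref{eqn:q}, the sets $V_K$ and $V_{J\setminus K}$ are disjoint. So $(F_i)_{i\in K}$ is a nonzero $K$-stress at $r$, which forces $K=J$. Now \eqref{eqn:q} shows that $m$ is determined by $(\mu_j,b_j)\in\C^3$, as claimed.

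The two claims give $\dim M\le4$, in contradiction with \eqref{eqn:five}.
\end{proof}

\section{General fibers of the subgraph map are irreducible}
\label{sec:irr}

In this section we pass from the codimension bound to irreducibility, and then count components. The point is that a function algebraic over the coordinates of a map can be differentiated with respect to these coordinates. If the critical points have codimension two, the derivatives have no poles, and homogeneity allows a descent on the degree as in \cite[Theorem~1.1]{PPY}.

\begin{proposition}
\label{prp:euler}
Let $X=(\C^*)^k\times\C^n$ with coordinates $(\theta,z)$, and let $\varphi\colon X\to\C^m$ be a morphism that is linear in~$z$. If $\varphi$ is a submersion outside a closed set of codimension at least two, then its general fiber is nonempty and irreducible.
\end{proposition}

\begin{proof}
The ring $R:=\C[\theta^{\pm1},z]$ of regular functions on $X$ is a unique factorization domain. We grade it by the degree in $z$, write $f^{(e)}$ for the part of $f$ of degree~$e$, and set $\deg0:=-1$. Each $\varphi_j$ is homogeneous of degree one, so $A:=\C[\varphi_1,\dots,\varphi_m]$ is a graded subring. Let $\F$ be its field of fractions.

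We show by induction on $\deg f$ that every $f\in R$ algebraic over $\F$ lies in~$A$. This is clear for $f=0$. For $f\ne0$, differentiating the minimal equation of $f$ over $\F$ gives
\[
\dd f=\sum_{j=1}^m g_j\,\dd\varphi_j\qquad\text{with }g_j\in\F(f).
\]
In particular, each $g_j$ is algebraic over~$\F$. By Cramer's rule, $g_j$ is regular at every point where $\varphi$ is a submersion. So it has no pole along any hypersurface, and hence $g_j\in R$.

Give the forms $\dd\theta_l$ degree zero and the forms $\dd z_l$ degree one. Comparing homogeneous parts, we get
\begin{equation}
\label{eqn:parts}
\dd f^{(e)}=\sum_{j=1}^m g_j^{(e-1)}\,\dd\varphi_j\qquad\text{for all }e\ge0,
\end{equation}
where $g_j^{(-1)}=0$. For $e>\deg f$ the left side is zero, and the $\dd\varphi_j$ are linearly independent over~$R$. Thus $\deg g_j<\deg f$, and by induction $g_j$ and its homogeneous parts lie in~$A$. For $e=0$, equation \eqref{eqn:parts} says that $f^{(0)}$ is constant. For $e>0$, we evaluate it on the vector field $\sum_l z_l\,\partial/\partial z_l$ and obtain from Euler's identity that
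\[
e\,f^{(e)}=\sum_{j=1}^m g_j^{(e-1)}\,\varphi_j\in A.
\]
Hence $f\in A$.

Now let $h\in\C(X)$ be algebraic over~$\F$. For some nonzero $a\in A$, the product $ah$ is integral over $A$. It lies in $R$, since $R$ is integrally closed, and therefore in~$A$. So $h\in\F$. As $\varphi$ is a submersion somewhere, it is dominant, and Theorem~\ref{thm:bertini} applies.
\end{proof}

\begin{lemma}
\label{lem:fiber}
The general fiber of the subgraph map $\cS$ is nonempty and irreducible.
\end{lemma}

\begin{proof}
The coordinates $\theta=\alpha+\sqrt{-1}\,\beta$ and $b$ identify the variety $T$ with $\C^*\times\C^2$. Let $z$ consist of the coordinates of $r$ and of the translation vectors of all the~$\bt_i$. Then $\cS(r,\bt)$ is linear in~$z$. By Proposition~\ref{prp:codim}, the set $\Sigma_I\times T^I$ where $\cS$ is not a submersion has codimension at least two. We conclude by Proposition~\ref{prp:euler}.
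\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
The max-tight decomposition exists and is unique by Lemma~\ref{lem:count}(a). An isolated vertex is a max-tight subgraph with one realization, and it multiplies $\cE_G^{-1}(\lambda)$ by the single $T$-orbit~$\C^2$. We may therefore assume that $E\ne\varnothing$ and that there are no isolated vertices.

Let $\cP\colon Y\to\C^E$ be the product of the edge maps $\cE_{G_i}$. For general $\lambda$, Theorem~\ref{thm:laman} shows that $\cP^{-1}(\lambda)$ consists of exactly $\prod_{i\in I}c(G_i)$ orbits of~$T^I$. Each body has an edge, all entries of $\lambda$ are nonzero, and only the identity in $T$ fixes two points at nonzero squared distance. So all these orbits have dimension $3|I|$. They are closed, because the boundary of an orbit consists of orbits of smaller dimension.

Let $B\subset Y$ be the Zariski closure of the set of points over which the fiber of $\cS$ is empty or reducible. It is $T^I$-invariant by \eqref{eqn:equiv}, and Lemmas~\ref{lem:fiber} and~\ref{lem:count}(b) give
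\[
\dim B<\dim Y=|E|+3|I|.
\]
By the theorem on fiber dimension, $B\cap\cP^{-1}(\lambda)$ has dimension less than $3|I|$ for general~$\lambda$. Since it is a union of orbits of dimension $3|I|$, it is empty.

For each orbit $O\subset\cP^{-1}(\lambda)$, let
\[
C_O:=\bigl\{r\in\C^{2V}:(r|_{V_i})_{i\in I}\in O\bigr\}.
\]
These sets are closed and pairwise disjoint, and their union is $\cE_G^{-1}(\lambda)$. For any $w\in O$, the set $C_O$ is the projection of $\cS^{-1}(w)$ to $\C^{2V}$. As $w\notin B$, it is nonempty and irreducible. Thus the $C_O$ are the irreducible components of $\cE_G^{-1}(\lambda)$, and there are $\prod_{i\in I}c(G_i)$ of them.

This description of the components is the equivalence of (i) and (ii) in Corollary~\ref{cor:main}. Applied to each $G_i$ in place of~$G$, it gives the equivalence of (ii) and~(iii).
\end{proof}

\end{document}
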